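# Optimal $A_\infty$ growth in Hardy–Sobolev inequalities modulo polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Plinio characterized the Calderón–Zygmund operators whose derivatives satisfy homogeneous weighted Hardy–Sobolev inequalities with constants linear in $[w]_{A_\infty}$. We determine the growth of the best constant for every operator and each $0<p<\infty$. At positive residual order, and up to an additive linear term, the best constant over $[w]_{A_\infty}\le N$ is either infinite or comparable to $N$ times the $L^N$ mean oscillation of the top symbols. Every power from $N$ to $N^2$ occurs. The upper estimate comes from a sparse bound modulo polynomials for BMO symbols.

We also prove two-sided estimates in the inhomogeneous setting. They give necessary and sufficient conditions for linear growth at all orders, and the same method characterizes the sharp $A_p$ Sobolev inequalities. This answers three questions of Di Plinio.

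## 1. Introduction

Sparse domination controls a singular integral by local sizes of its input. The more cancellation these sizes retain, the more is required of the operator. Mean oscillations may replace averages when $T1=0$, by work of Benea and Bernicot [BB] and Lerner [Le]. The percentiles of Conde-Alonso, Lorist and Rey [CLR] retain the cancellation needed for Hardy spaces. Di Plinio [DP] joined the two ideas in the percentile oscillations $\langle f\rangle^\natural_{m,Q}$, which ignore polynomials of degree less than $m$. Their maximal function is denoted by $\mathcal N_mf$; see §2.2.

### 1.1. Quantitative weighted theory

In its simplest case, the main theorem of [DP] says that
$$\|Tf\|_{L^p(w)}\lesssim_p[w]_{A_\infty}\|\mathcal N_1f\|_{L^p(w)}$$
holds for all $p$ and $w$ exactly when $T1\in L^\infty$ and $T^*1\in\mathrm{BMO}$. We show that this is the extreme case of a formula valid for all $L^2$ bounded operators. Let $(u)_Q$ be the mean of $u$ on $Q$, and put
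$$\|u\|_{\mathrm{BMO}_q}=\sup_Q\Big(\frac1{|Q|}\int_Q|u-(u)_Q|^q\Big)^{1/q}.$$

**Theorem I.** *Let $T$ be an $L^2$ bounded Calderón–Zygmund operator and $0<p<\infty$. For all large $N$,*
$$N+\sup_{[w]_{A_\infty}\le N}\ \sup_{f\in C_c^\infty}\frac{\|Tf\|_{L^p(w)}}{\|\mathcal N_1f\|_{L^p(w)}}\ \sim\ N\big(1+\|T1\|_{\mathrm{BMO}_N}\big).$$
*The constants may depend on $p$ and $\|T^*1\|_{\mathrm{BMO}}$, but not on $N$ or $T1$.*

Theorem A extends this to derivatives and to all polynomial orders.

### 1.2. Derivatives and inhomogeneous estimates

For the inequalities with both $f$ and $\nabla^\kappa f$ on the right, [DP] gives sufficient conditions for linear growth, and proves them necessary when $\kappa=m=1$. Theorem B and Corollary B.1 give the exact conditions for all $m\ge\kappa\ge1$.

Two further classes of symbols appear. The intermediate symbols must be exponentially integrable, uniformly on unit cubes. If $m>\kappa$, the top symbols must have bounded $L^q$ mean oscillation on cubes of sidelength at most $2^{-q}$, uniformly in $q$. The latter condition admits the singularity $\log\log(1/|x|)$.

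### 1.3. Methods and organization

For the upper bounds, we run the stopping argument of [DP] without its cutoff testing condition. Each change of polynomial then produces a factor $|\mathfrak b-(\mathfrak b)_S|$, which a weight of characteristic $N$ measures in $L^{CN}$. For the lower bounds, we extrapolate to unweighted $L^q$ with $q\sim N$. There $|2^qQ|^{1/q}=2^d|Q|^{1/q}$, so cutoffs at $q$ consecutive scales may be added with arbitrary signs at bounded cost.

Section 2 fixes notation and lists the quoted results. Section 3 states the theorems and relates them to earlier work. Sections 4 and 5 contain the auxiliary lemmas and the paraproduct estimates. Sections 6–8 prove Theorems A–C, and Section 9 gives examples.

## 2. Percentile oscillations and symbols

### 2.1. Notation

Fix integers $0\le\kappa\le k$ and $m\ge\kappa$, a multi-index $\alpha$ with $|\alpha|=\kappa$, and $0<\tau<\delta\le1$. Fix also a level $0<r\le2^{-d-6}$, small enough for the results of [DP]. Implied constants may depend on these parameters, on $d$ and on the fixed auxiliary functions below. Further dependence is indicated.

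Cubes are half-open, with center $c(Q)$ and sidelength $\ell(Q)$. The dyadic grid is $\mathcal D$, and $\mathcal D(Q)$ is the set of dyadic subcubes of $Q$. A collection is *sparse* if its cubes $S$ contain pairwise disjoint sets of measure $\gtrsim|S|$. It is *nested* if, of any two intersecting members, one contains the other.

We write $\langle u\rangle_{q,Q}=|Q|^{-1/q}\|u\|_{L^q(Q)}$, $\langle u\rangle_Q=\langle u\rangle_{1,Q}$ and $\varphi(u)=\int\varphi u$. The Hardy–Littlewood maximal operator is $\mathrm M$, and
$$[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_Q\mathrm M(w\mathbf 1_Q).$$

The cutoffs $\omega_Q$ are rescalings of a fixed smooth function. They satisfy $0\le\omega_Q\le1$, equal one on $\frac32Q$, and are supported in $2Q$. A function $g\in C_c^\infty$ is *adapted to $Q$* if it is supported in $2Q$ and $\|g\|_\infty+\ell(Q)\|\nabla g\|_\infty\lesssim1$.

### 2.2. Percentile oscillations

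A *test on $R$* is a function $|R|^{-1}\phi((\cdot-c(R))/\ell(R))$ supported in $R$, where
$$(1+|x|)^{d+\tau+1}\Big(|\phi(x)|+\sup_{0<|h|\le1}|h|^{-\tau}|\phi(x+h)-\phi(x)|\Big)\le1.$$
Let $\mathrm M^\tau_Qg(x)$ be the supremum of $|\varphi(g)|$ over tests on cubes $R$ with $x\in R\subseteq Q$. We omit the subscript when $Q$ is replaced by $\mathbb R^d$.

Let $\theta_Q$ be the $L^1$ normalized rescaling of a fixed smooth nonnegative function of integral one, supported in $\frac14Q$. The formula
$$\mathsf P^n_Qg(x)=\sum_{|\mu|<n}\frac1{\mu!}\int\theta_Q(y)\partial^\mu g(y)(x-y)^\mu\,dy$$
defines a projection onto the polynomials of degree less than $n$. With $u^{*,Q}(r)=\inf\{s>0:|\{x\in Q:|u|>s\}|\le r|Q|\}$, set
$$\langle g\rangle^\natural_{n,Q}=\big(\mathrm M^\tau_{3Q}[g-\mathsf P^n_{3Q}g]\big)^{*,Q}(r),\qquad\mathcal N_ng=\sup_Q\langle g\rangle^\natural_{n,Q}\mathbf 1_Q.$$

### 2.3. Operators and symbols

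Let $\{|S|^{1/2}\psi_S\}_{S\in\mathcal D}$ be the orthonormal Daubechies basis of [DP, §3.1], with the finite wavelet index suppressed. Each $\psi_S$ is supported in $\mathsf wS$, for a fixed $\mathsf w\ge1$, and annihilates polynomials of degree at most $k+1$. Also $|\partial^\mu\psi_S|\lesssim|S|^{-1}\ell(S)^{-|\mu|}$ for $|\mu|\le k+1$. In particular,
$$\sum_{\ell(S)=t}|S|\big(|\psi_S|+t|\nabla\psi_S|\big)\lesssim1,\qquad t\in2^{\mathbb Z}.\tag{2.1}$$

Let $\vartheta_S$ be the $L^1$ normalized rescaling of a fixed $\vartheta\in C_c^\infty((-\frac12,\frac12)^d)$ with integral one and vanishing moments of orders $1,\dots,k$. For a sequence $b=\{b_S\}$, put
$$\Pi_bg=\sum_S|S|b_S\vartheta_S(g)\psi_S,\qquad\Pi_b^*g=\sum_S|S|b_S\psi_S(g)\vartheta_S,\qquad b_{\le t}=\sum_{\ell(S)\le t}|S|b_S\psi_S.$$

All our sequences satisfy $|b_S|\le C\ell(S)^{-n}$ for some $0\le n\le k$. The series then converge as distributions for $g\in C_c^\infty$. Since $|\psi_S(u)|\lesssim\ell(S)^{k+1/2}\|u\|_{C^{k,1/2}}$, the distribution $b_{\le t}$ is continuous in the $C^{k,1/2}$ norm on functions with fixed compact support. Mollifying $\psi_S$, we see that if $b_{\le t}$ is locally integrable, then $\psi_S(b_{\le t})=b_S\mathbf 1_{\{\ell(S)\le t\}}$.

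Throughout, $T$ is a Calderón–Zygmund operator of order $k$ in the sense of [DP, Definition 3.3]. Thus $T$ has the weak boundedness property with constant one, and an a priori continuity property weaker than $L^2$ boundedness. Its kernel satisfies
$$|\nabla_x^iK(x,y)|\le|x-y|^{-d-i},\qquad|\nabla_x^iK(x',y')-\nabla_x^iK(x,y)|\le\frac{(|x-x'|+|y-y'|)^\delta}{|x-y|^{d+i+\delta}}$$
for $0\le i\le k$ and $|x-x'|+|y-y'|\le\frac12|x-y|$. The *symbols* of $\partial^\alpha T$ are
$$b^\gamma_S=\lim_{A\to\infty}\big\langle\partial^\alpha T[(\cdot-c(S))^\gamma\omega_{AS}],\psi_S\big\rangle,\qquad|\gamma|\le\kappa.\tag{2.2}$$
They are *lower* if $|\gamma|<\kappa$, *intermediate* if $0<|\gamma|<\kappa$, and *top* if $|\gamma|=\kappa$. We set $b^\star_S=\psi_S(T^*1)$ if $\kappa=0$, and $b^\star=0$ otherwise.

A symbol $b$ *belongs to* BMO or $L^\infty$ if $b_S=\psi_S(\mathfrak b)$ for a function $\mathfrak b$ in that space, called its representative. It belongs *locally* to the space if $\{b_S\mathbf 1_{\{\ell(S)\le1\}}\}$ belongs to it.

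### 2.4. Quoted results

We use the following results of [DP]. Here $f,g\in C_c^\infty$, $0\le n\le m$, $0<p<\infty$ and $w\in A_\infty$.

**(F1)** [Lemmas 2.4 and 4.3.] One has
$$\langle g\rangle^\natural_{n,Q}\lesssim\inf_{\deg\pi<n}\langle g-\pi\rangle_{3Q},\qquad\|\mathsf P^n_Qu\|_{L^\infty(3Q)}\lesssim\inf_Q\mathrm M^\tau_Qu\quad(u\in L^1_{\rm loc}).$$
If $|Q\cap\operatorname{supp}g|\le\frac14|Q|$, then $\|\mathsf P^n_{3Q}g\|_{L^\infty(3Q)}+|\varphi(g)|\lesssim\langle g\rangle^\natural_{n,Q}$ for every test $\varphi$ on $Q$. The first estimate gives $\mathcal N_ng\lesssim\mathrm Mg$, so that
$$\|\mathcal N_ng\|_q\lesssim\|g\|_q\quad\text{uniformly in }q\ge2.\tag{2.3}$$

**(F2)** [Lemma 9.3 and Proposition 2.8.] For nested sparse $\mathcal S$ and $\lambda_S\ge0$,
$$\Big\|\sum_{\mathcal S}\lambda_S\mathbf 1_S\Big\|_{L^p(w)}\lesssim_p[w]_{A_\infty}\Big\|\sup_{\mathcal S}\lambda_S\mathbf 1_S\Big\|_{L^p(w)}.$$
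Moreover, $\|\mathrm M^\tau f\|_{L^p(w)}\lesssim_p[w]_{A_\infty}\|\mathcal N_mf\|_{L^p(w)}$.

**(F3)** [Proposition 7.6 and Lemma 10.5, based on [DGW].] One has $|b_S^\gamma|\lesssim\ell(S)^{|\gamma|-\kappa}$, $|b^\star_S|\lesssim1$, and
$$\partial^\alpha Tf=\sum_{|\beta|=\kappa}V_\beta(\partial^\beta f)+\sum_{|\gamma|\le\kappa}\frac1{\gamma!}\Pi_{b^\gamma}(\partial^\gamma f)+\Pi^*_{b^\star}f.$$
Here $V_\beta g=\sum_S|S|\varphi^\beta_S(g)\psi_S$. The packets $\varphi^\beta_S$ have mean zero and satisfy $|\varphi_S^\beta(x)|\lesssim|S|^{-1}(1+|x-c(S)|/\ell(S))^{-d-\tau}$.

**(F4)** [Theorem C with Lemmas 7.10 and 10.7.] Let $b$ have a representative of BMO norm at most one. If $V$ is $V_\beta$ or $\Pi_b^*$, there is a nested sparse $\mathcal S$ with $|Vg|\lesssim\sum_{\mathcal S}\langle g\rangle^\natural_{n,S}\mathbf 1_S$ almost everywhere. The same holds for $V=\Pi_b$ when $n=0$.

**(F5)** [Proposition 8.2, and Lemma 8.4 at order zero.] Let $b$ be as in (F4) and $h\in L^2_{\rm loc}$. For a sufficiently large constant $K$,
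$$\big|\{x\in Q:|\Pi_b(\omega_Qh)|>K(\mathrm M^\tau_{3Q}h)^{*,Q}(r)\}\big|\le2^{-d-5}|Q|.$$
If $L\in\mathcal D(Q)\setminus\{Q\}$ and $U=\Pi_b((\omega_Q-\omega_L)h)$, then $|U(x)-U(y)|\lesssim\mathrm M^\tau_{3Q}h(y)$ for almost all $x,y\in L$.

## 3. Main results

Set
$$\dot Gf=\sum_{|\beta|=\kappa}\mathcal N_{m-\kappa}(\partial^\beta f),\qquad Gf=\mathcal N_mf+\dot Gf.$$
Let $\dot\Phi_p(N)\in[0,\infty]$ be the least constant such that
$$\|\partial^\alpha Tf\|_{L^p(w)}\le\dot\Phi_p(N)\|\dot Gf\|_{L^p(w)},\qquad f\in C_c^\infty,\quad[w]_{A_\infty}\le N.$$
Define $\Phi_p(N)$ in the same way with $G$. As in [DP], local integrability of $\partial^\alpha Tf$ is part of every such inequality.

### 3.1. Homogeneous bounds

Consider the condition

**(H)** the lower symbols vanish, and the top symbols and $b^\star$ belong to BMO.

Under (H), denote the representatives by $\mathfrak b^\gamma$ and $\mathfrak b^\star$. Let $\dot{\mathfrak B}$ be one plus the sum of their BMO norms.

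**Theorem A.** *Let $0<p<\infty$. There is $N_p$, depending only on $p$ and $d$, such that the following hold for $N\ge N_p$.*

(a) *$\dot\Phi_p(N)<\infty$ if and only if* (H) *holds.*

(b) *Assume* (H) *and $m>\kappa$. For each $f\in C_c^\infty$ there is a sparse $\mathcal S$ such that, almost everywhere,*
$$|\partial^\alpha Tf|\lesssim\sum_{S\in\mathcal S}\sum_{|\gamma|=\kappa}\big(\dot{\mathfrak B}+|\mathfrak b^\gamma-(\mathfrak b^\gamma)_S|\big)\langle\partial^\gamma f\rangle^\natural_{m-\kappa,S}\mathbf 1_S.$$

(c) *Under the same assumptions,*
$$N\sum_{|\gamma|=\kappa}\|\mathfrak b^\gamma\|_{\mathrm{BMO}_N}\ \lesssim_p\ N+\dot\Phi_p(N)\ \lesssim_p\ N\Big(1+\|\mathfrak b^\star\|_{\mathrm{BMO}}+\sum_{|\gamma|=\kappa}\|\mathfrak b^\gamma\|_{\mathrm{BMO}_N}\Big).$$

For $m=\kappa$, condition (H) already gives linear growth, by [DP, Theorem A].

**Corollary A.1.** *Let $m>\kappa$ and fix any $0<p<\infty$.*

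(a) *$\liminf_{N\to\infty}\dot\Phi_p(N)/N<\infty$ if and only if* (H) *holds and the top symbols belong to $L^\infty$.*

(b) *Under* (H), *$\dot\Phi_p(N)\lesssim_p\dot{\mathfrak B}N^2$, and*
$$\limsup_{N\to\infty}\frac{\dot\Phi_p(N)}{N^2}\sim_p\sum_{|\gamma|=\kappa}\operatorname{dist}_{\mathrm{BMO}}(\mathfrak b^\gamma,L^\infty).$$

(c) *Let $\phi$ be concave and nondecreasing on $[0,\infty)$, with $\phi(0)=0$ and $\phi(1)=1$. There is $T$ with $N+\dot\Phi_p(N)\sim_pN\phi(N)$ for $N\ge N_p$.*

### 3.2. Inhomogeneous bounds

Let $\kappa\ge1$, and let $\mathfrak h^\gamma=b^\gamma_{\le1}$ be the high frequency part of $b^\gamma$. For integers $q\ge1$, define
$$\|u\|_{q,\rm ul}=\sup_{\ell(Q)=1}\|u\|_{L^q(Q)},\qquad\Theta_q(u)=\sup_{\ell(Q)\le2^{-q}}\sum_{j=0}^{q-1}\langle u-(u)_{2^jQ}\rangle_{q,Q},$$
$$\|u\|_{\exp}=\sup_q\frac{\|u\|_{q,\rm ul}}q,\qquad\|u\|_{\mathsf X}=\sup_q\ \sup_{\ell(Q)\le2^{-q}}\langle u-(u)_Q\rangle_{q,Q}.$$
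These quantities, and the BMO norm, are infinite if $u$ is not locally integrable. Finiteness of $\|u\|_{\exp}$ means that $\sup_{\ell(Q)=1}\int_Qe^{c|u|}<\infty$ for some $c>0$. Put
$$\mathsf L_q=q\|\mathfrak h^0\|_{q,\rm ul}+\sum_{0<|\gamma|<\kappa}\|\mathfrak h^\gamma\|_{q,\rm ul}+\mathbf 1_{\{m>\kappa\}}\sum_{|\gamma|=\kappa}\Theta_q(\mathfrak h^\gamma),\qquad\mathfrak B=1+\sum_{|\gamma|=\kappa}\|\mathfrak h^\gamma\|_{\mathrm{BMO}}.$$

**Theorem B.** *Let $\kappa\ge1$ and $0<p<\infty$. There is $C_p\ge1$ such that, for every integer $q\ge\max\{4d,2p\}$,*
$$\Phi_p(q/C_p)\lesssim_pq\mathfrak B+\mathsf L_q,\tag{3.1}$$
$$\mathsf L_q\lesssim_pq+\Phi_p(C_pq),\qquad\mathfrak B\lesssim_p1+\Phi_p(C_pq).\tag{3.2}$$

**Corollary B.1.** *For $m\ge\kappa\ge1$, the following are equivalent.*

(i) *The high frequency parts satisfy:*

- *$\mathfrak h^0\in L^\infty$;*
- *$\|\mathfrak h^\gamma\|_{\exp}<\infty$ for $0<|\gamma|<\kappa$;*
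- *$\mathfrak h^\gamma\in\mathrm{BMO}$ for $|\gamma|=\kappa$, and in addition $\|\mathfrak h^\gamma\|_{\mathsf X}<\infty$ if $m>\kappa$.*

(ii) *For every $0<p<\infty$ there is $C$ such that*
$$\|\partial^\alpha Tf\|_{L^p(w)}\le C[w]_{A_\infty}\|Gf\|_{L^p(w)},\qquad f\in C_c^\infty,\quad w\in A_\infty.\tag{3.3}$$

(iii) *Inequality* (3.3) *holds for one $0<p<\infty$.*

### 3.3. Sharp $A_p$ Sobolev bounds

Write $\|f\|_{W^{\kappa,p}(w)}=\sum_{|\gamma|\le\kappa}\|\partial^\gamma f\|_{L^p(w)}$.

**Theorem C.** *For $\kappa\ge1$, the following are equivalent.*

(i) *$\|\mathfrak h^\gamma\|_{\exp}<\infty$ for $|\gamma|<\kappa$, and $\mathfrak h^\gamma\in\mathrm{BMO}$ for $|\gamma|=\kappa$.*

(ii) *For every $1<p<\infty$ there is $C$ such that*
$$\|\partial^\alpha Tf\|_{L^p(w)}\le C[w]_{A_p}^{\max\{1,\frac1{p-1}\}}\|f\|_{W^{\kappa,p}(w)},\qquad f\in C_c^\infty,\quad w\in A_p.$$

(iii) *The inequality in* (ii) *holds for one $2\le p<\infty$.*

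### 3.4. Relation with previous work

*Testing conditions.* For bounded top symbols, Theorem A(b) and the upper bound in (c) reduce to the estimates of [DP, Theorem A]. The converse there uses linear bounds at $p=2$ and $p=2d$. Corollary A.1(a) needs one arbitrary exponent and one sequence $N\to\infty$. Unlike [DP], we do not track the constants in $r$ and $p$.

A symbol belongs locally to BMO or $L^\infty$ exactly when its high frequency part lies in that space; see the remark after Lemma 5.1. For lower symbols, local and global membership agree [DP, Lemma 10.5(ii)]. Thus Corollary B.1 and Theorem C weaken the hypotheses of [DP, Theorem B′ and Proposition 10.19(b)] to necessary and sufficient ones. With the examples of Section 9, they answer the three questions of [DP, Remark 12.4]:

1. For $m>\kappa$, (3.3) does not force locally bounded top symbols.
2. The intermediate symbols allowed by (3.3) are the exponentially integrable ones, which need not belong to BMO.
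3. Sharp $W^{k,p}(w)$ bounds for all $p$ and $w\in A_p$ do not force the lower symbols into BMO.

The companion paper [DP2] characterizes square function estimates with the factor $[w]_{A_\infty}^{1/2}$. Chung [Ch] studies an analogous growth function for a different inequality, the $A_2$ bound of a fixed dyadic paraproduct.

*Techniques.* The factor $|\mathfrak b-(\mathfrak b)_S|$ is familiar from the commutator bounds of Lerner, Ombrosi and Rivera-Ríos [LOR]. Other sparse bounds involving mean oscillations appear in [HLS, Li]. The stopping scheme of Proposition 5.3, the sums of cutoffs in Lemma 4.5, and the argument of Lemma 7.1 are adapted from [DP].

Deducing $L^q$ growth from weighted bounds goes back to Fefferman and Pipher [FP]; see also [LPR]. Lemma 4.1 is a version, for nested cubes, of inequalities in [GK, CMN]. The position of a BMO function relative to $L^\infty$ is studied through its oscillations in [GJ, JT], and Lemma 4.3 is a standard John–Nirenberg argument.

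## 4. Auxiliary lemmas

The sharp reverse Hölder inequality [HP, Theorem 2.3] states that $\langle w\rangle_{1+1/(c_d[w]_{A_\infty}),Q}\le2\langle w\rangle_Q$, with $c_d\ge1$. By Hölder's inequality, for $s>0$,
$$\int_Q|F|^sw\le2\langle F\rangle_{q,Q}^s\,w(Q)\qquad\text{if }q\ge2c_ds[w]_{A_\infty}.\tag{4.1}$$

**Lemma 4.1.** *Let $\mathcal S$ be countable and nested, $F_S\ge0$, and $q\ge4c_d\max\{1,p\}[w]_{A_\infty}$. Then*
$$\Big\|\sum_{\mathcal S}F_S\mathbf 1_S\Big\|_{L^p(w)}\lesssim_p\Big\|\sum_{\mathcal S}\langle F_S\rangle_{q,S}\mathbf 1_S\Big\|_{L^p(w)}.$$

*Proof.* We may assume that $\mathcal S$ is finite and $0<a_S:=\langle F_S\rangle_{q,S}<\infty$. Call the two sums $F$ and $A$.

Let $p>1$, $s=2p$, and $h\ge0$ with $\|h\|_{L^{p'}(w)}=1$. Let $\mathrm M_w$ be the maximal operator of $w$-averages over $\mathcal S$. Since $\mathcal S$ is nested, $\mathrm M_w$ is bounded on $L^{p'/s'}(w)$ independently of $w$. Hölder's inequality on each $S$ and (4.1) give
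$$\int Fhw\le2\int A\,\big(\mathrm M_w(h^{s'})\big)^{1/s'}w\lesssim_p\|A\|_{L^p(w)}.$$

For $p\le1$, let $A_S=\sum_{R\in\mathcal S,\,R\supseteq S}a_R$, so that $A_S\le A$ on $S$. Comparing the sum along each chain of cubes with $\int t^{p-1}dt$ gives $\sum_Sa_SA_S^{p-1}\mathbf 1_S\le A^p/p$. Hence (4.1) with $s=1$ yields
$$\int_{\{A>0\}}FA^{p-1}w\le2\sum_Sa_SA_S^{p-1}w(S)\le\frac2p\int A^pw.$$
Now apply Hölder's inequality to $F^p=(FA^{p-1})^p(A^p)^{1-p}$. ∎

**Lemma 4.2.** *There is $C_d$ with the following property. Let $q\ge2p$, and suppose that $\|F\|_{L^p(w)}\le A\|H\|_{L^p(w)}$ for every weight with $\mathrm Mw\le(C_dq/p)w$. Then $\|F\|_q\le2^{1/p}A\|H\|_q$.*

For these weights, $[w]_{A_\infty}$ and all $[w]_{A_s}$, $s>1$, are at most $C_dq/p$.

*Proof.* We use Rubio de Francia's iteration. Put $s=q/p\geq 2$, and choose $C_d$ with $\|\mathrm M\|_{L^{s'}\to L^{s'}}\le C_ds/2$. For $h\ge0$ with $\|h\|_{s'}=1$, let $w=\sum_{j\ge0}(C_ds)^{-j}\mathrm M^jh$. Then $h\le w$, $\|w\|_{s'}\le2$ and $\mathrm Mw\le C_dsw$. Thus
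$$\int|F|^ph\le A^p\int|H|^pw\le2A^p\|H\|_q^p.$$
Take the supremum over $h$. ∎

**Lemma 4.3.** *For $q\ge1$, $\|u\|_{\mathrm{BMO}_{2q}}\le2^{d+3}\|u\|_{\mathrm{BMO}_q}$.*

*Proof.* Normalize $\|u\|_{\mathrm{BMO}_q}=1$. The maximal cubes $L\in\mathcal D(Q)$ with $\langle u-(u)_Q\rangle_{q,L}>4$ have total measure at most $4^{-q}|Q|$. By maximality and differentiation,
$$|u-(u)_Q|\le2^{d+2}+\sum_L|u-(u)_L|\mathbf 1_L\quad\text{a.e. on }Q.$$
Therefore $\|u\|_{\mathrm{BMO}_{2q}}\le2^{d+2}+\frac12\|u\|_{\mathrm{BMO}_{2q}}$. This norm is finite by the John–Nirenberg inequality. ∎

Since $\langle u-(u)_Q\rangle_{q,Q}\le2\langle u-a\rangle_{q,Q}$ for every constant $a$,
$$q\langle u-(u)_Q\rangle_{q,Q}\le2\Theta_q(u)\qquad\text{if }\ell(Q)\le2^{-q}.\tag{4.2}$$
The next lemma is a converse.

**Lemma 4.4.** *For every integer $q\ge1$, $\Theta_q(u)\lesssim q\|u\|_{\mathsf X}$.*

*Proof.* Let $\ell(Q)\le2^{-q}$, and put $R_n=2^{q-n}Q$ for $1\le n\le q$. Then $\ell(R_n)\le2^{-n}$. For $n\le n'\le\min\{2n,q\}$,
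$$|(u)_{R_{n'}}-(u)_{R_n}|\le\Big(\frac{|R_n|}{|R_{n'}|}\Big)^{1/n}\langle u-(u)_{R_n}\rangle_{n,R_n}\le2^d\|u\|_{\mathsf X}.$$
Doubling the index until it reaches $q$ gives $\langle u-(u)_{R_n}\rangle_{q,Q}\lesssim(1+\log(q/n))\|u\|_{\mathsf X}$. Finally, $\sum_{n\le q}(1+\log(q/n))\lesssim q$. ∎

**Lemma 4.5.** *Let $q\ge2$ be an integer and $g=\sum_{j=0}^{q-1}g_j$, with $g_j$ adapted to $2^jQ$. Then $\|\mathcal N_ng\|_q\lesssim|Q|^{1/q}$ for $1\le n\le m$.*

*Proof.* For any cube $R$, use the gradient bound on $g_j$ if $\ell(2^jQ)\ge\ell(R)$, and the size and support bounds otherwise. This gives
$$\inf_a\langle g-a\rangle_R\lesssim\sum_j\min\Big\{\frac{\ell(R)}{\ell(2^jQ)},\frac{|2^jQ|}{|R|}\Big\}\lesssim1.$$
Also, $g$ is supported in $2^qQ$ and $\|g\|_1\lesssim|2^qQ|$. By (F1),
$$\mathcal N_ng(x)\lesssim\min\{1,|2^qQ|\,|x-c(Q)|^{-d}\}.$$
The right side has $L^q$ norm $\lesssim|2^qQ|^{1/q}=2^d|Q|^{1/q}$. ∎

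## 5. Paraproducts

### 5.1. Paraproducts and products

In identities between distributions, $O(1)$ denotes a function bounded by an implied constant.

**Lemma 5.1.** *Let $|b_S|\lesssim1$ for all $S$, and let $g$ be adapted to $Q$.*

(i) *$\Pi_bg=g\,b_{\le\ell(Q)}+O(1)$, while $\Pi_b^*g$ and $V_\beta g$ are $O(1)$.*

(ii) *If $b_{\le1}$ is locally integrable, then so is*
$$\mathfrak b=b_{\le1}+\sum_{\ell(S)>1}|S|b_S(\psi_S-\psi_S(0)).$$
*Moreover, $\psi_S(\mathfrak b)=b_S$ for all $S$, and $b_{\le\ell(Q)}=\mathfrak b-(\mathfrak b)_Q+O(1)$ on $Q$.*

*Proof.* (i) Let $t=\ell(S)/\ell(Q)$. If $t\le1$, then $|\vartheta_S(g)-g|\lesssim t$ on $\mathsf wS$. If $t>1$, then $|\vartheta_S(g)|\lesssim t^{-d}$. The cancellation and decay of the packets give
$$|\psi_S(g)|+|\varphi_S^\beta(g)|\lesssim\min\{t^{\tau/2},t^{-d}\}.$$
Sum over the scales, using (2.1) and its analogue for $\vartheta_S$.

(ii) By (2.1), the series converges locally uniformly, and $\mathfrak b-b_{\le\ell(Q)}$ has Lipschitz constant $\lesssim1/\ell(Q)$. Orthogonality identifies the coefficients of $\mathfrak b$. It remains to show that $(b_{\le\ell(Q)})_Q=O(1)$.

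Let $\chi$ be a mollification of $\mathbf 1_Q$. By the Poincaré inequality on the cubes $\mathsf wS$,
$$\sum_{\ell(S)=s}|S||\psi_S(\chi)|\lesssim s\|\nabla\chi\|_1\lesssim s\,\ell(Q)^{d-1}.$$
Sum over dyadic $s\le\ell(Q)$ and let $\chi\to\mathbf 1_Q$. ∎

*Remark.* If $b$ belongs to BMO, its representative agrees with this $\mathfrak b$ up to a constant, because wavelet expansions converge weak-$*$ in BMO [Me]. If $b_S=0$ for $\ell(S)>1$, then $\mathfrak b=b_{\le1}$.

For $g\in C_c^\infty$, define
$$\mathrm Dg(x)=\sup\big\{\ell(S)^{-1/2}|\vartheta_S(g)-g(x)|:\ S\in\mathcal D,\ \ell(S)\le1,\ x\in\mathsf wS\big\}.$$

**Lemma 5.2.** *Suppose that $b_S=0$ for $\ell(S)>1$, and that $\mathfrak h=b_{\le1}$ satisfies $\|\mathfrak h\|_{q,\rm ul}<\infty$ for some $q\ge4d$. Then*
$$|\Pi_bg-\mathfrak hg|\lesssim\|\mathfrak h\|_{q,\rm ul}\,\mathrm Dg.$$

*Proof.* The difference equals $\sum_{\ell(S)\le1}|S|b_S(\vartheta_S(g)-g)\psi_S$. Moreover,
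$$|b_S|=|\psi_S(\mathfrak h)|\lesssim\langle\mathfrak h\rangle_{q,\mathsf wS}\lesssim\ell(S)^{-1/4}\|\mathfrak h\|_{q,\rm ul}.$$
By (2.1), the scale $t\le1$ contributes $\lesssim t^{1/4}\|\mathfrak h\|_{q,\rm ul}\mathrm Dg$. ∎

### 5.2. Sparse domination with BMO symbols

**Proposition 5.3.** *Let $b$ have representative $\mathfrak b\in\mathrm{BMO}$, let $1\le n\le m$ and $g\in C_c^\infty$, and put*
$$H_S=\|\mathfrak b\|_{\mathrm{BMO}}+|\mathfrak b-(\mathfrak b)_S|.$$
*For each cube $Q_0$ there is a sparse $\mathcal S_0\subseteq\mathcal D(Q_0)$ containing $Q_0$ such that*
$$|\Pi_b(\omega_{Q_0}g)|\lesssim\|\mathsf P^n_{3Q_0}g\|_{L^\infty(3Q_0)}H_{Q_0}+\sum_{S\in\mathcal S_0}\langle g\rangle^\natural_{n,S}H_S\mathbf 1_S\quad\text{a.e. on }Q_0.\tag{5.1}$$
*There is also a nested sparse $\mathcal S$ such that*
$$|\Pi_bg|\lesssim\sum_{S\in\mathcal S}\langle g\rangle^\natural_{n,S}H_S\mathbf 1_S\quad\text{a.e. on }\mathbb R^d.\tag{5.2}$$

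*Proof.* Normalize $\|\mathfrak b\|_{\mathrm{BMO}}=1$. If $\deg\pi<n$, then $\omega_L\pi$ is $\|\pi\|_{L^\infty(3L)}$ times a function adapted to $L$. Lemma 5.1 therefore gives
$$|\Pi_b(\omega_L\pi)|\lesssim\|\pi\|_{L^\infty(3L)}H_L\quad\text{a.e. on }L.\tag{5.3}$$

*Stopping cubes.* Put $h_Q=g-\mathsf P^n_{3Q}g$, $F_Q=\Pi_b(\omega_Qh_Q)$ and $\lambda_Q=\langle g\rangle^\natural_{n,Q}$. Let $E_Q$ be the subset of $Q$ where at least one of the inequalities
$$|F_Q|>K\lambda_Q,\qquad\mathrm M^\tau_{3Q}h_Q>\lambda_Q,\qquad|\mathfrak b-(\mathfrak b)_Q|>K$$
holds. For a large constant $K$, (F5), the choice of $r$ and Chebyshev's inequality give $|E_Q|\le2^{-d-4}|Q|$.

The children of $Q$ are the maximal $L\in\mathcal D(Q)$ with $|L\cap E_Q|>2^{-d-2}|L|$. They are proper subcubes, they cover $E_Q$ up to a null set, and their total measure is at most $\frac14|Q|$. By maximality, $|L\cap E_Q|\le\frac14|L|$.

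*One generation.* For a child $L$, write
$$F_Q-F_L=U+\Pi_b(\omega_L\pi),\qquad U=\Pi_b((\omega_Q-\omega_L)h_Q),\qquad\pi=\mathsf P^n_{3L}h_Q.$$
The set $L\setminus(E_Q\cup E_L)$ has positive measure. Choose $y$ in it such that this identity and (5.3) hold at $y$, and the oscillation bound in (F5) holds for almost every $x$.

By (F1), $\|\pi\|_{L^\infty(3L)}\lesssim\mathrm M^\tau_{3Q}h_Q(y)\le\lambda_Q$. Comparing both means with $\mathfrak b(y)$ gives $|(\mathfrak b)_L-(\mathfrak b)_Q|\le2K$, so $H_L\lesssim H_Q$. Since $H_L(y)\lesssim1$, evaluating the identity at $y$ gives $|U(y)|\lesssim\lambda_Q+\lambda_L$. Now (F5) and (5.3) yield
$$|F_Q-F_L|\lesssim\lambda_QH_Q+\lambda_L\quad\text{a.e. on }L.$$

*Iteration.* Let $\mathcal S_0$ consist of $Q_0$ and all its descendants. It is sparse. Almost every $x\in Q_0$ lies in a finite chain of its cubes, and lies outside $E_S$ for the last cube $S$ of that chain. Telescoping along the chain gives $|F_{Q_0}|\lesssim\sum_{\mathcal S_0}\lambda_SH_S\mathbf 1_S$. Together with (5.3) on $Q_0$, this proves (5.1).

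*The global bound.* Choose $Q_0$ with $\operatorname{supp}g\subseteq\frac14Q_0$. Then $\omega_{Q_0}g=g$, and the first term of (5.1) is $\lesssim\lambda_{Q_0}H_{Q_0}$ by (F1).

Let $S_j=2^jQ_0$ and $x\in S_j\setminus S_{j-1}$, with $j\ge1$. If $\psi_R(x)\vartheta_R(g)\ne0$, then $\ell(R)\gtrsim\ell(S_j)$. In that case $\omega_{S_{j-1}}\vartheta_R$ is $O(|S_j|/|R|)$ times a test on $S_j$. By (F1), $|\vartheta_R(g)|\lesssim\lambda_{S_j}|S_j|/|R|$, and summing gives $|\Pi_bg(x)|\lesssim\lambda_{S_j}$. Thus (5.2) holds with $\mathcal S=\mathcal S_0\cup\{S_j:j\ge1\}$, which is nested and sparse. ∎

## 6. Homogeneous Hardy–Sobolev inequalities

Throughout the remaining proofs, $f^\gamma_Q=(\cdot-c(Q))^\gamma\omega_Q$. If $|\beta|=|\gamma|=\kappa$, then $\partial^\beta f^\gamma_Q$ is adapted to $Q$ and equals $\gamma!\,\delta_{\beta\gamma}$ near $Q$.

### 6.1. Upper bounds in Theorem A

Assume (H). If $m=\kappa$, then (F2)–(F4) give $\dot\Phi_p(N)\lesssim_p\dot{\mathfrak B}N$.

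Let $m>\kappa$. In (F3), apply (F4) to $V_\beta$ and $\Pi^*_{b^\star}$, and (5.2) to the top paraproducts, all with $n=m-\kappa$. A union of boundedly many sparse collections is sparse [DP, §2.1], so (b) follows.

For the norm bound, we treat each term separately. Let $[w]_{A_\infty}\le N$. By (F2), the terms $V_\beta$ and $\Pi^*_{b^\star}$ contribute $\lesssim_pN(1+\|\mathfrak b^\star\|_{\mathrm{BMO}})$. For a top paraproduct, take $q=4c_d\max\{1,p\}N$. Lemma 4.3 gives $\langle H_S\rangle_{q,S}\lesssim_p\|\mathfrak b^\gamma\|_{\mathrm{BMO}_N}$. By (5.2), Lemma 4.1 and (F2),
$$\|\Pi_{b^\gamma}(\partial^\gamma f)\|_{L^p(w)}\lesssim_pN\|\mathfrak b^\gamma\|_{\mathrm{BMO}_N}\|\dot Gf\|_{L^p(w)}.$$
This proves the upper bound in (c) and sufficiency in (a).

### 6.2. Lower bounds in Theorem A

Assume $\dot\Phi_p(N)<\infty$, and let $q=\lfloor pN/C_d\rfloor$. Choose $N_p$ so large that $q\ge\max\{4d,2p\}$. By Lemma 4.2 and (2.3),
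$$\|\partial^\alpha Tf\|_q\le A\|\dot Gf\|_q\lesssim A\|\nabla^\kappa f\|_q,\qquad A=2^{1/p}\dot\Phi_p(N).\tag{6.1}$$

*Lower symbols.* If $|\gamma|<\kappa$, then $\|\nabla^\kappa f^\gamma_R\|_q\lesssim\ell(R)^{|\gamma|-\kappa+d/q}$, which tends to zero as $\ell(R)\to\infty$. The pairing in (2.2) is an integral when the image is locally integrable [DP, §10.3]. Hence (6.1) gives $b^\gamma=0$.

*Top symbols.* Let $|\gamma|=\kappa$. By (F3) and Lemma 5.1(i), $\partial^\alpha Tf_Q^\gamma=b^\gamma_{\le\ell(Q)}+O(1)$ near $Q$. Taking unit cubes shows that $b^\gamma_{\le1}$ is locally integrable. Lemma 5.1(ii) then supplies $\mathfrak b^\gamma$ with
$$\partial^\alpha Tf^\gamma_Q=\mathfrak b^\gamma-(\mathfrak b^\gamma)_Q+O(1)\quad\text{on every cube }Q.\tag{6.2}$$
As $\|\nabla^\kappa f_Q^\gamma\|_q\lesssim|Q|^{1/q}$, (6.1) shows that $\mathfrak b^\gamma\in\mathrm{BMO}$.

*The adjoint symbol.* Let $\kappa=0$. The operators $T$, $V_0$ and $\Pi_{b^0}$ are bounded in the $L^q$ norm on $C_c^\infty$, by (6.1), (F2), (F4) and (2.3). By (F3), so is $\Pi^*_{b^\star}$. Duality gives $\|\Pi_{b^\star}\omega_Q\|_{q'}\le C|Q|^{1/q'}$, with $C$ independent of $Q$. Lemma 5.1 now shows, as for the top symbols, that $b^\star$ belongs to BMO. This completes (a).

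*The factor $N$.* Let $m>\kappa$, fix $Q$, and set $f=\sum_{j=0}^{q-1}f^\gamma_{2^jQ}$. Lemma 4.5 gives $\|\dot Gf\|_q\lesssim|Q|^{1/q}$. Summing (6.2), we obtain a constant $a$ such that
$$\partial^\alpha Tf=q(\mathfrak b^\gamma-a)+O(q)\quad\text{on }Q.$$
By (6.1), $q\langle\mathfrak b^\gamma-a\rangle_{q,Q}\lesssim q+A$. Therefore $q\|\mathfrak b^\gamma\|_{\mathrm{BMO}_q}\lesssim q+A$. Since $q\sim_pN$, Lemma 4.3 completes (c). ∎

Theorem I is the case $\kappa=0$, $m=1$.

### 6.3. Proof of Corollary A.1

The norms $\|u\|_{\mathrm{BMO}_N}$ increase to $\sup_Q\|u-(u)_Q\|_{L^\infty(Q)}$, which is finite exactly when $u$ is bounded. This gives (a).

Lemma 4.3 gives $\|u\|_{\mathrm{BMO}_N}\lesssim N\|u\|_{\mathrm{BMO}}$, and hence the quadratic bound. The Garnett–Jones theorem [GJ] states that
$$\operatorname{dist}_{\mathrm{BMO}}(u,L^\infty)\sim\varepsilon(u):=\inf\Big\{\varepsilon>0:\sup_Q\big\langle e^{|u-(u)_Q|/\varepsilon}\big\rangle_Q<\infty\Big\}.$$
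The supremum over $Q$ lies between the supremum and the sum of the numbers $\|u\|^n_{\mathrm{BMO}_n}/(\varepsilon^nn!)$, $n\ge0$, where the term $n=0$ is one. By Stirling's formula, $\varepsilon(u)=e\limsup_N\|u\|_{\mathrm{BMO}_N}/N$. This proves (b). Part (c) is Example 9.1. ∎

## 7. Inhomogeneous Hardy–Sobolev inequalities

Let $\kappa\ge1$, and let $\Pi^\gamma$ be the paraproduct with symbol $b_S^\gamma\mathbf 1_{\{\ell(S)\le1\}}$. Then (F3) becomes
$$\partial^\alpha Tf=\sum_{|\beta|=\kappa}V_\beta(\partial^\beta f)+\sum_{|\gamma|\le\kappa}\frac1{\gamma!}\Pi^\gamma(\partial^\gamma f)+Yf,\qquad|Yf|\lesssim\mathrm M^\tau f\le\mathrm Mf.\tag{7.1}$$
Indeed, integration by parts gives $|b_S^\gamma\vartheta_S(\partial^\gamma f)|\lesssim\ell(S)^{-\kappa}\mathrm M^\tau f$ on $\mathsf wS$, and this is summable over the scales $\ell(S)>1$.

Fix a power of two $\ell_0=2^{i_0}\ge4\mathsf w$. If $\ell(R)=\ell_0$, the restriction of $\Pi^\gamma g$ to $R$ depends only on the values of $g$ on $\frac32R$.

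### 7.1. Lower channels

A *bump on $L$* is a smooth $\varphi$, compactly supported in the interior of $L$, with $|\partial^\mu\varphi|\lesssim_\mu|L|^{-1}\ell(L)^{-|\mu|}$ for all $\mu$. Integrating one variable at a time, a bump of mean zero can be written as $\ell(L)\sum_i\partial_i\varphi_i$ with bumps $\varphi_i$ on $L$; compare [DP, Lemma 6.4]. The next lemma is a variant of [DP, Lemma 11.9].

**Lemma 7.1.** *Let $\varphi$ be a bump on $L$ with mean zero, and $f\in C_c^\infty$.*

(i) *$|\varphi(f)|\lesssim\inf_L\mathcal N_nf$ for $0\le n\le m$.*

(ii) *If $\ell(L)\lesssim1$ and $|\nu|<\kappa$, then $|\varphi(\partial^\nu f)|\lesssim\ell(L)^{1/2}\inf_LGf$.*

*Proof.* (i) Put $L_j=2^jL$ and $\pi_j=\mathsf P^n_{3L_j}f$. Since $|L_j|>r|L_{j+1}|$, (F1) gives
$$\|\pi_j-\pi_{j+1}\|_{L^\infty(L_j)}\lesssim\inf_{L_j}\mathrm M^\tau_{3L_{j+1}}[f-\pi_{j+1}]\le\langle f\rangle^\natural_{n,L_{j+1}}\le\inf_L\mathcal N_nf.$$
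Also $\|\pi_j\|_{L^\infty(L_j)}\to0$. Telescoping, and using the equivalence of norms on polynomials, we get $\|\nabla\pi_0\|_{L^\infty(L)}\lesssim\ell(L)^{-1}\inf_L\mathcal N_nf$. This bounds $\varphi(\pi_0)$, because $\varphi$ has mean zero. Finally, $|\varphi(f-\pi_0)|\lesssim\langle f\rangle^\natural_{n,L}$ by definition.

(ii) Suppose that, for some $1\le j\le\kappa$, the bound $|\varphi(\partial^\mu f)|\lesssim\inf_LGf$ holds for $|\mu|=j$ and all mean zero bumps with $\ell(L)\lesssim1$. For $j=\kappa$, this follows from (i) applied to $\partial^\mu f$.

Let $\zeta$ be any bump on $L$, let $a=\int\zeta$, and let $I\ge0$ be least with $\ell(L_I)\ge1$. Then
$$\zeta=(\zeta-a\vartheta_L)+a\sum_{i<I}(\vartheta_{L_i}-\vartheta_{L_{i+1}})+a\vartheta_{L_I}.$$
All terms but the last are mean zero bumps on cubes containing $L$. For the last, integrate by parts and apply (i) to $\partial^\mu\vartheta_{L_I}$ with $n=m$. It follows that
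$$|\zeta(\partial^\mu f)|\lesssim(1+I)\inf_LGf\lesssim\ell(L)^{-1/2}\inf_LGf.$$
Writing $\varphi=\ell(L)\sum_i\partial_i\varphi_i$ gives (ii) for $|\nu|=j-1$. This implies the supposition for $j-1$, and downward induction concludes. ∎

**Lemma 7.2.** *Let $|\gamma|<\kappa$ and $q\ge\max\{4d,2c_dp[w]_{A_\infty}\}$. Then*
$$\|\Pi^\gamma(\partial^\gamma f)\|_{L^p(w)}\lesssim_p\|\mathfrak h^\gamma\|_{q,\rm ul}\big(1+\mathbf 1_{\{\gamma=0\}}[w]_{A_\infty}\big)\|Gf\|_{L^p(w)}.$$

*Proof.* Write $g=\partial^\gamma f$ and $\mathfrak h=\mathfrak h^\gamma$. If $L_j$ is the dyadic cube of sidelength $2^{-j}$ containing $x$, then
$$g(x)=\vartheta_{L_i}(g)+\sum_{j\ge i}(\vartheta_{L_{j+1}}-\vartheta_{L_j})(g),\qquad i\ge0.$$
If $\ell(S)=2^{-i}$ and $x\in\mathsf wS$, then $\vartheta_S-\vartheta_{L_i}$ is a mean zero bump on $(\mathsf w+2)S$. Lemma 7.1(ii) therefore gives $\mathrm Dg\lesssim Gf$. By Lemma 5.2, it remains to estimate $\mathfrak hg$.

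Let $G_0=Gf$ if $\gamma\ne0$, and $G_0=\mathrm M^\tau f$ if $\gamma=0$. For $\ell(L)=1$ we have $|\vartheta_L(g)|\lesssim\inf_LG_0$; when $\gamma\ne0$, this follows by integration by parts and Lemma 7.1(i). The expansion with $i=0$ thus gives
$$|g|\lesssim\sum_{\ell(L)=1}\big(\inf_LG_0\big)\mathbf 1_L+\sum_{\ell(L)\le1}\ell(L)^{1/2}\big(\inf_LGf\big)\mathbf 1_L,$$
with sums over dyadic cubes. For $\ell(L)=t\le1$ we have $\langle\mathfrak h\rangle_{q,L}\le t^{-1/4}\|\mathfrak h\|_{q,\rm ul}$. By (4.1), for every $F\ge0$,
$$\Big\|\mathfrak h\sum_{\ell(L)=t}\big(\inf_LF\big)\mathbf 1_L\Big\|_{L^p(w)}\le2^{1/p}t^{-1/4}\|\mathfrak h\|_{q,\rm ul}\|F\|_{L^p(w)}.$$
Sum over $t$, using $p$-th powers if $p<1$. When $\gamma=0$, bound $\mathrm M^\tau f$ by (F2). ∎

### 7.2. Proof of (3.1)

Assume that the right side is finite and that $q\ge4c_d\max\{1,p\}[w]_{A_\infty}$. By (F2) and (F4), the terms $V_\beta$ and $Y$ of (7.1) contribute $\lesssim_pq$. If $m=\kappa$, the top paraproducts contribute $\lesssim_pq\mathfrak B$ for the same reason. Lemma 7.2 handles the lower paraproducts.

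It remains to treat $|\gamma|=\kappa$ when $n=m-\kappa\ge1$. Write $g=\partial^\gamma f$ and $\mathfrak h=\mathfrak h^\gamma$. On a dyadic cube $Q_0$ of sidelength $\ell_0$, we have $\Pi^\gamma g=\Pi^\gamma(\omega_{Q_0}g)$.

For $x\in3Q_0$, integration by parts expresses $\mathsf P^n_{3Q_0}g(x)$ as the pairing of $f$ with a bump on $3Q_0$. That bump has mean zero because $\kappa\ge1$. By Lemma 7.1(i), $\|\mathsf P^n_{3Q_0}g\|_{L^\infty(3Q_0)}\lesssim\inf_{Q_0}Gf$. Applying (5.1) on each $Q_0$, we obtain a sparse $\mathcal S\subseteq\mathcal D$, with sidelengths at most $\ell_0$, such that
$$|\Pi^\gamma g|\lesssim\sum_{S\in\mathcal S}\big(\inf_SGf\big)H_S\mathbf 1_S,\qquad H_S=\|\mathfrak h\|_{\mathrm{BMO}}+|\mathfrak h-(\mathfrak h)_S|.$$

*Small cubes.* If $\ell(S)\le2^{-q}$, then $\langle H_S\rangle_{q,S}\le\mathfrak B+2\Theta_q(\mathfrak h)/q$ by (4.2). By Lemma 4.1 and (F2), these cubes contribute
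$$\lesssim_p\big(q\mathfrak B+\Theta_q(\mathfrak h)\big)\|Gf\|_{L^p(w)}.\tag{7.2}$$

*Large cubes.* For $Q\in\mathcal D$ with $\ell(Q)=2^{-q}$, let $Q^{(j)}$ be its $j$-th dyadic ancestor, and put $F_Q=\sum_{j=1}^{q+i_0}H_{Q^{(j)}}$. The remaining part of the sparse sum is at most $\sum_Q(\inf_QGf)F_Q\mathbf 1_Q$.

The cubes $Q^{(j)}$ and $2^{\min\{j,q-1\}}Q$ intersect and have comparable size. The means of $\mathfrak h$ on them therefore differ by $O(\mathfrak B)$. Hence
$$\langle F_Q\rangle_{q,Q}\lesssim q\mathfrak B+\Theta_q(\mathfrak h).$$
Applying (4.1) on the disjoint cubes $Q$ gives (7.2) for this part too. ∎

### 7.3. Necessary testing conditions

**Lemma 7.3.** *Let $q\ge4d$ be an integer, and suppose that $\|\partial^\alpha Tf\|_q\le A\|f\|_{W^{\kappa,q}}$ for all $f\in C_c^\infty$. Then*
$$\mathfrak B+\sum_{|\gamma|\le\kappa}\|\mathfrak h^\gamma\|_{q,\rm ul}\lesssim1+A.$$
*Moreover, there is $Z\ge0$ with $\|Z\|_{q,\rm ul}\lesssim1+A$ such that, for $|\gamma|=\kappa$ and $\ell(Q)\le1$,*
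$$\big|\partial^\alpha Tf^\gamma_Q-\mathfrak h^\gamma+(\mathfrak h^\gamma)_Q\big|\lesssim1+\ell(Q)^{1/2}Z\quad\text{a.e. on }Q.\tag{7.3}$$

*Proof.* We bound $\|\mathfrak h^\gamma\|_{q,\rm ul}$ by induction on $|\gamma|$. Let $Q$ be a unit cube and $f=f^\gamma_{\ell_0Q}$, so that $\|f\|_{W^{\kappa,q}}\lesssim1$. The terms $V_\beta$ and $Y$ in (7.1) are $O(1)$, by Lemma 5.1(i) and (7.1).

Near $Q$, we have $\Pi^\gamma(\partial^\gamma f)=\gamma!\,\mathfrak h^\gamma$, and $\Pi^\nu(\partial^\nu f)=0$ unless $\nu\le\gamma$. For $\nu\le\gamma$ with $\nu\neq\gamma$, the induction hypothesis allows us to use Lemma 5.2, which gives
$$|\Pi^\nu(\partial^\nu f)|\lesssim|\mathfrak h^\nu|+\|\mathfrak h^\nu\|_{q,\rm ul}.$$
Thus $\mathfrak h^\gamma$ is a function near $Q$, and $\|\mathfrak h^\gamma\|_{L^q(Q)}\lesssim1+A$.

Now put $Z=\sum_{|\nu|<\kappa}(|\mathfrak h^\nu|+\|\mathfrak h^\nu\|_{q,\rm ul})$. Let $|\gamma|=\kappa$ and $t=\ell(Q)\le1$. For $|\nu|<\kappa$, the function $g=\partial^\nu f_Q^\gamma$ satisfies $\|g\|_\infty\lesssim t$ and $\|\nabla g\|_\infty\lesssim1$. Hence $\mathrm Dg\lesssim t^{1/2}$, and $|\Pi^\nu g|\lesssim t^{1/2}Z$ by Lemma 5.2. The term $Y$ is $O(1)$. Applying Lemma 5.1 to the remaining terms of (7.1) proves (7.3).

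Finally, $\|f^\gamma_Q\|_{W^{\kappa,q}}\lesssim|Q|^{1/q}$ and $t^{1/2}\langle Z\rangle_{q,Q}\lesssim1+A$. So (7.3) bounds the mean oscillation of $\mathfrak h^\gamma$ on $Q$ by $C(1+A)$. On larger cubes, use the bound for $\|\mathfrak h^\gamma\|_{q,\rm ul}$. ∎

### 7.4. Proof of (3.2) and Corollary B.1

Take $C_p\ge C_d/p$, and assume $A=2^{1/p}\Phi_p(C_pq)<\infty$. By Lemma 4.2 and (2.3),
$$\|\partial^\alpha Tf\|_q\le A\|Gf\|_q\lesssim A\|f\|_{W^{\kappa,q}}.\tag{7.4}$$
Lemma 7.3 bounds $\mathfrak B$ and the intermediate terms of $\mathsf L_q$.

*The lowest symbol.* For a unit cube $Q$, let $f=\sum_{j=0}^{q-1}\omega_{2^j\ell_0Q}$. Lemma 4.5 gives $\|\mathcal N_mf\|_q\lesssim1$. Also $\nabla^\kappa f$ is $O(1)$ and supported in $2^q\ell_0Q$. By (2.3), $\|Gf\|_q\lesssim1$.

On $Q$ we have $\Pi^0f=q\mathfrak h^0$, and $\Pi^\nu(\partial^\nu f)=0$ for $\nu\ne0$. The other terms of (7.1) are $O(q)$. Therefore $q\|\mathfrak h^0\|_{q,\rm ul}\lesssim q+A$.

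*The top symbols.* Let $m>\kappa$, $|\gamma|=\kappa$ and $\mathfrak h=\mathfrak h^\gamma$. Fix $Q$ with $t=2^q\ell(Q)\le1$. For complex numbers $|\epsilon_j|\le1$, set
$$f=\sum_{j=0}^{q-1}\epsilon_jf^\gamma_{2^jQ}.$$
Since $\kappa\ge1$, this function is $O(1)$, and it is supported in $2^qQ$. By (2.3) and Lemma 4.5, $\|Gf\|_q\lesssim|Q|^{1/q}$. Furthermore,
$$\sum_{j<q}\ell(2^jQ)^{1/2}\langle Z\rangle_{q,Q}\lesssim t^{1/2}\,2^dt^{-d/q}\|Z\|_{q,\rm ul}\lesssim1+A.$$
Summing (7.3) and using (7.4), we obtain
$$\Big\langle\sum_{j<q}\epsilon_j\big(\mathfrak h-(\mathfrak h)_{2^jQ}\big)\Big\rangle_{q,Q}\lesssim q+A.$$

The choice $\epsilon_j=1$ gives $q\langle\mathfrak h-(\mathfrak h)_Q\rangle_{q,Q}\lesssim q+A$. Next take the mean of the sum over $Q$, and choose unimodular $\epsilon_j$ making each term nonnegative. This gives
$$\sum_{j<q}|(\mathfrak h)_Q-(\mathfrak h)_{2^jQ}|\lesssim q+A.$$
Together, these two bounds yield $\Theta_q(\mathfrak h)\lesssim q+A$. Theorem B is proved. ∎

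*Proof of Corollary B.1.* Under (i), Lemma 4.4 gives $\sup_q\mathsf L_q/q<\infty$, and (3.1) gives (ii). Clearly (ii) implies (iii).

Under (iii), (3.2) shows that $\mathfrak B<\infty$ and $\mathsf L_q=O(q)$ for large $q$. Letting $q\to\infty$ gives $\mathfrak h^0\in L^\infty$. The other conditions follow from the definition of $\mathsf L_q$ and (4.2). The finitely many small values of $q$ are covered by the Hölder and John–Nirenberg inequalities. ∎

## 8. Sharp $A_p$ Sobolev bounds

We use the following known estimates:

- Buckley's bound $\|\mathrm M\|_{L^p(w)}\lesssim_p[w]_{A_p}^{1/(p-1)}$ [Bu];
- the comparison $[w]_{A_\infty}\lesssim[w]_{A_p}$ [HP];
- the bound $C_p[w]_{A_p}^{\max\{1,1/(p-1)\}}$ for sparse averaging operators on $L^p(w)$ [LN];
- the pointwise Poincaré inequality
$$\langle g-g(x)\rangle_R\lesssim\ell(R)\,\mathrm M(|\nabla g|)(x),\qquad x\in R.\tag{8.1}$$

**Lemma 8.1.** *For $1<p<\infty$, $w\in A_p$ and $g\in C_c^\infty$,*
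$$\|ug\|_{L^p(w)}\lesssim_p[w]_{A_p}\|u\|_{\exp}\|g\|_{W^{1,p}(w)}.$$

*Proof.* Normalize $\|u\|_{\exp}=\|g\|_{W^{1,p}(w)}=1$, and put $W=[w]_{A_p}$. Let $L$ be a dyadic cube of sidelength $2^{-j}$, $j\ge0$. Take $q=\lceil CW\rceil+j$, with $C=C(p,d)$ large enough for (4.1) with $s=p$. Then
$$\langle u\rangle_{q,L}\le2^{jd/q}q\lesssim_pW+j.$$
By (4.1), if $F$ is constant on each such cube,
$$\|uF\|_{L^p(w)}\lesssim_p(W+j)\|F\|_{L^p(w)}.\tag{8.2}$$

Let $E_jg$ be obtained by averaging $g$ on these cubes, and put $J=\lceil(p-1)^{-1}\log_2W\rceil\lesssim_pW$. By (8.1) and Buckley's bound, $\|g-E_jg\|_{L^p(w)}\lesssim_p2^{J-j}$. In particular, $\|E_Jg\|_{L^p(w)}\lesssim_p1$.

Apply (8.2) to each term of $g=E_Jg+\sum_{j>J}(E_jg-E_{j-1}g)$. The result is
$$\|ug\|_{L^p(w)}\lesssim_p\sum_{j\ge J}(W+j)2^{J-j}\lesssim_pW.\qquad∎$$

*Proof of Theorem C.* Assume (i), and use (7.1). By (F4) with $n=0$ and (F1), the operators $V_\beta$ and the top paraproducts are dominated by sparse averaging operators. They therefore satisfy the required bound. So does $Y$, by Buckley's bound.

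For $|\gamma|<\kappa$ and $g=\partial^\gamma f$, Lemma 5.2 and (8.1) give
$$|\Pi^\gamma g|\lesssim|\mathfrak h^\gamma g|+\|\mathfrak h^\gamma\|_{4d,\rm ul}\,\mathrm M(|\nabla g|).$$
Lemma 8.1 and Buckley's bound now prove (ii), which implies (iii).

Under (iii), the power of $[w]_{A_p}$ is one. Lemma 4.2 gives $\|\partial^\alpha Tf\|_q\le Cq\|f\|_{W^{\kappa,q}}$ for all large $q$, with $C$ independent of $q$. Lemma 7.3 then gives (i). ∎

## 9. Examples

We insert coefficients into the construction of [DP, proof of Proposition 3.8(c)]. Let $Q_j$ have center $0$ and sidelength $2^{-j}$. Fix $u\in C_c^\infty((-\frac12,\frac12)^d)$ and $|\gamma|\le\kappa$. Let $|a_j|\le1$ if $|\gamma|=\kappa$, and $|a_j|\le j$ otherwise. Set
$$Tf=\sum_{j\ge0}a_j2^{-j\kappa}\vartheta_{Q_j}(\partial^\gamma f)\,u(2^j\cdot),\qquad\Upsilon=\sum_{j\ge0}a_j(\partial^\alpha u)(2^j\cdot).$$

The $j$-th term of the kernel is a bounded multiple of $2^{jd}u(2^jx)(\partial^\gamma\vartheta)(2^jy)$. Hence $|\partial^\mu_{x,y}K|\lesssim_\mu(|x|+|y|)^{-d-|\mu|}$. Schur's test with $|x|^{-d/2}$ shows that $T$ is bounded on $L^2$. It is thus a constant multiple of a Calderón–Zygmund operator of order $k$.

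By the moment conditions on $\vartheta$, we have $b^\nu=0$ unless $\nu\ge\gamma$, and then
$$b^\nu_S=\frac{\nu!}{(\nu-\gamma)!}(-c(S))^{\nu-\gamma}\psi_S(\Upsilon).\tag{9.1}$$
Since $\Upsilon\in L^1\cap L^2$, it equals its wavelet expansion, and the part with $\ell(S)>1$ is bounded. So $\mathfrak h^\gamma=\gamma!\,\Upsilon+O(1)$. Write $\Lambda(x)=\log_2^+(1/|x|)$.

**Example 9.1 (Prescribed growth).** Let $|\gamma|=\kappa$, $\partial^\alpha u(0)=1$, and $a_j=\phi(j+1)-\phi(j)$, with $\phi$ as in Corollary A.1(c). Among the symbols (2.2), only $b^\gamma$ is nonzero. If $\kappa=0$, the $L^2$ bound gives $\|T^*1\|_{\mathrm{BMO}}\lesssim1$.

For $j<\Lambda(x)$ we have $(\partial^\alpha u)(2^jx)=1+O(2^j|x|)$, and only boundedly many other terms are nonzero. Hence $\Upsilon=\phi(\Lambda)+O(1)$.

For a cube $Q$, let $R=\sup_Q|x|$ and $s=\inf_Q\Lambda$. If $R\ge2\sqrt d\,\ell(Q)$, then $\Lambda-s\le1$ on $Q$. Otherwise $\Lambda-s\le\log_2(R/|x|)$ on $Q$, and $R^d\lesssim|Q|$. In either case,
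$$\langle\Lambda-s\rangle_{N,Q}\lesssim N,\qquad N\ge1.\tag{9.2}$$
By concavity,
$$0\le\phi(\Lambda)-\phi(s)\le\phi(\Lambda-s)\le\phi(N)\big(1+(\Lambda-s)/N\big).$$
Therefore $\|\Upsilon\|_{\mathrm{BMO}_N}\lesssim\phi(N)$.

Conversely, $\Lambda\ge N$ on $B(0,2^{-N})$. So $\langle\phi(\Lambda)\rangle_{N,Q_0}\gtrsim\phi(N)$, while $(\phi(\Lambda))_{Q_0}\lesssim1$. Thus $1+\|\Upsilon\|_{\mathrm{BMO}_N}\sim\phi(N)$, and Theorem A proves Corollary A.1(c).

**Example 9.2 (An unbounded top symbol).** In Example 9.1, take $\kappa\ge1$ and $\phi(t)=\log_2(1+t)$. Let $\ell(Q)\le2^{-q}$.

If $R\ge2\sqrt d\,\ell(Q)$, then $\phi(\Lambda)$ has bounded oscillation on $Q$. Otherwise $1+s\gtrsim q$, so that $0\le\phi(\Lambda)-\phi(s)\lesssim(\Lambda-s)/q$. By (9.2), $\|\mathfrak h^\gamma\|_{\mathsf X}<\infty$.

Corollary B.1 gives (3.3) for every $m\ge\kappa$, although $\mathfrak h^\gamma$ is unbounded. For $m>\kappa$, the homogeneous constant of this same operator grows like $N\log N$.

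**Example 9.3 (An intermediate symbol outside BMO).** Let $0<|\gamma|<\kappa$ and $a_j=j$. Take $u\ne0$ supported in $\{\frac14<|x|_\infty<\frac12\}$. The terms of $\Upsilon$ have disjoint supports, so $|\Upsilon|\lesssim(1+\Lambda)\mathbf 1_{Q_0}$ and $\|\mathfrak h^\gamma\|_{\exp}<\infty$. However, $(\Upsilon)_{Q_j}=0$ and $\langle\Upsilon\rangle_{Q_j}\ge j\|\partial^\alpha u\|_1$. Hence $\mathfrak h^\gamma\notin\mathrm{BMO}$.

Let $\nu\ge\gamma$, $\nu\ne\gamma$, and $\ell(S)=t\le1$. The pairing of $\psi_S$ with $(\partial^\alpha u)(2^j\cdot)$ is $O(\min\{2^jt,(2^jt)^{-1}\})$, and it vanishes unless $|c(S)|\lesssim t+2^{-j}$. By (9.1),
$$|b_S^\nu|\lesssim\sum_jj\min\{t,2^{-j}\}\lesssim t^{1/2}.$$
So all the other $\mathfrak h^\nu$ are bounded. By Corollary B.1, (3.3) holds for every $m\ge\kappa$.

**Example 9.4 (Sobolev bounds with a lower symbol outside BMO).** Let $\kappa=k\ge1$, and let $u$ and $\Upsilon$ be as in Example 9.3. Now let $T$ be multiplication by the bounded function
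$$a=\sum_{j\ge0}j2^{-jk}u(2^j\cdot).$$
This is a constant multiple of a Calderón–Zygmund operator of order $k$, with zero kernel.

The derivatives of $a$ of order less than $k$ are bounded, and those of order $k$ are $O((1+\Lambda)\mathbf 1_{Q_0})$. The Leibniz rule and Lemma 8.1 give
$$\|Tf\|_{W^{k,p}(w)}\lesssim_p[w]_{A_p}\|f\|_{W^{k,p}(w)},\qquad1<p<\infty,\quad w\in A_p.$$
Yet $b^0_S=\psi_S(\partial^\alpha a)=\psi_S(\Upsilon)$, so the lower symbol $b^0$ does not belong to BMO.
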